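\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Conjecture}[Lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mah}{M}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

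\begin{document}
\title{Lehmer's Problem for Inseparable Points of Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Denis's analog of Lehmer's conjecture for all inseparable points of all Drinfeld modules of generic characteristic over global function fields. The lower bound is stronger than the conjectured one, because it involves only the separable degree of the point. It needs neither complex multiplication nor supersingular primes. We also obtain it for a class of polynomial dynamical systems which contains the non-constant unicritical polynomials of degree prime to the characteristic. For the Carlitz module we determine the best possible constant. Our tool is an ultrametric estimate for the coefficientwise derivative of the minimal polynomial. The case of separable points remains open.
\end{abstract}

\tableofcontents

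\section{Introduction}

By Kronecker's theorem the Weil height of a non-zero algebraic number vanishes only at the roots of unity. Lehmer's problem~\cite{Lehmer} asks whether every other number of degree $d$ has height at least $c/d$ for an absolute constant $c>0$. Dobrowolski~\cite{Dobrowolski} proved this up to a factor $(\log d/\log\log d)^3$, using that $X\mapsto X^p$ lifts the Frobenius map for every prime $p$. The same inequality is expected for the canonical height which Call and Silverman~\cite{CallSilverman} attach to a polynomial or a rational map; see \cite[Conjecture~3.25]{Silverman}. In this generality much less is known. The recent lower bounds of Habegger and Schmidt~\cite{HabeggerSchmidt} and of Mello~\cite{Mello} concern special polynomials, which again satisfy a Frobenius congruence.

Over function fields the role of the multiplicative group and of elliptic curves is played by Drinfeld modules~\cite{Drinfeld}. Let $A$ be the ring of functions on a smooth projective curve over $\BF_q$ which are regular outside a closed point $\infty$, and let $F$ be a finite extension of its fraction field. A \emph{Drinfeld $A$-module of generic characteristic} over $F$ is an action $\phi$ of $A$ on the additive group by $\BF_q$-linear polynomials $\phi_a(X)=aX+\ldots\in F[X]$, not all of degree one. Denis~\cite{Denis} constructed its canonical height $\hh_\phi$ on $\overline F$, which vanishes exactly at the torsion points, and he proposed the following

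\begin{Conjecture}\label{ConjDenis}
There is a constant $c>0$ such that $\hh_\phi(x)\ge c/[F(x):F]$ for every non-torsion point $x\in\overline F$.
\end{Conjecture}

Denis proved the analog of Dobrowolski's bound for the separable points of the Carlitz module. David and Pacheco~\cite{DavidPacheco} treated the points defined over abelian extensions, and Ghioca~\cite{GhiocaMW,GhiocaLocal} obtained bounds which are polynomial in the degree under local conditions on the point. The points which are inseparable over $F$ have no counterpart over number fields, and they have required a separate treatment. Demangos~\cite{Demangos} included them in a bound of Dobrowolski type for Drinfeld modules with many supersingular primes, at the cost of an additional power of the inseparable degree. The closest earlier work is that of Bosser and Galateau~\cite{BosserGalateau}. They proved Conjecture~\ref{ConjDenis} for \emph{purely} inseparable points, provided that $\phi$ has at least one supersingular prime. They also improved the estimates in the case of complex multiplication and gave a polynomial bound in general.

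In this article we settle the inseparable case of the conjecture. We write $[F(x):F]_\sep$ for the separable degree.

\medskip\noindent
{\bfseries Theorem~\ref{ThmDrinfeld}.}
{\itshape Let $\phi$ be a Drinfeld $A$-module of generic characteristic over $F$. There is a constant $c>0$ such that every $x\in\overline F$ which is not separable over $F$ satisfies
\[
\hh_\phi(x)\;\ge\;\frac{c}{[F(x):F]_\sep}\,.
\]}

The dependence on the degree is best possible, and the statement is false in finite characteristic; see Example~\ref{ExSharp}. The proof does not use the group law. We deduce the theorem from a result on polynomial dynamical systems, Theorem~\ref{ThmMain}, which also gives the same inequality for $X^\delta+u$ when $u$ is non-constant and $\delta\ge2$ is prime to the characteristic (Corollary~\ref{CorPolynomials}). For the Carlitz module a second argument identifies extremal points.

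\medskip\noindent
{\bfseries Theorem~\ref{ThmCarlitz}.}
{\itshape Let $\hh$ be the canonical height of the Carlitz module over $F=\BF_q(T)$, with the Weil height normalized by $h(T)=1$. If $x\in\overline F$ has inseparable degree $Q>1$ over $F$, then
\[
[F(x):F]_\sep\cdot\hh(x)\;\ge\;\max\Bigl\{\frac1Q\,,\,\frac{Q+1}{qQ}\Bigr\}\;>\;\frac1q\,.
\]
The first inequality is an equality for $x=T^{1/Q}$.}

\medskip

We do not prove Conjecture~\ref{ConjDenis} for separable points; Remark~\ref{RemSeparable} explains where the argument fails for them. Theorem~\ref{ThmDrinfeld} reduces the conjecture to that case. It also shows that every lower bound for separable points extends to all points, with the separable degree in place of the degree (Corollary~\ref{CorTransfer}).

Let us describe the method. Let $p$ be the characteristic and let $\partial$ be a non-zero derivation of $F$. The minimal polynomial $P$ of an inseparable point $x$ is a polynomial in $X^p$. Applying $\partial$ to its coefficients gives a polynomial $P^\partial$ with $P^\partial(x)\ne0$. At a separable point $z$ we have $P^\partial(z)=\partial(P(z))$, so that $P^\partial(z)/P(z)$ is a logarithmic derivative. In Section~\ref{SectDerivation} we use this to bound $P^\partial/P$ uniformly on all discs which contain an iterated preimage of a suitable point. In Section~\ref{SectLocal} we deduce an upper bound for the norm of $P^\partial(x)$ at each place. It contains the energy of the conjugates of $x$ with a negative sign. At a place where the dynamics is expanding, a small height forces this energy to be large, and in Section~\ref{SectGlobal} this contradicts the product formula. The Carlitz module is treated in Section~\ref{SectCarlitz}.

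Several ingredients have precedents. The combination of the product formula with the positivity of the energy is due to Baker and Rumely~\cite{BakerRumely} and to Favre and Rivera-Letelier~\cite{FRL}, and the replacement of points by small discs is taken from the latter article. Section~\ref{SectGreen} reviews the facts we need in elementary terms. Differentiating the coefficients of a minimal polynomial is a classical device in Diophantine approximation over function fields; see Osgood~\cite{Osgood}. The role of $P^\partial/P$ resembles that of the quotient of a polynomial by its reciprocal in Smyth's theorem~\cite{Smyth}.

\subsection*{Notation}

Let $k$ be a perfect field of characteristic $p>0$ and let $F$ be a function field in one variable over $k$. Whenever we speak of Drinfeld modules, $k=\BF_q$. For a place $v$ of $F/k$ we set $|\alpha|_v:=\exp(-\deg(v)\,{\rm ord}_v(\alpha))$, so that the product formula holds. We write $F_v$ for the completion, $\CO_v$ for its valuation ring, $F_v^\sep$ for a separable closure, and $\BC_v$ for the completion of an algebraic closure of $F_v^\sep$. We fix an $F$-embedding $\overline F\subset\BC_v$, and we drop the index $v$ from absolute values when the place is clear.

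We choose $t\in F\smallsetminus F^p$ and set $\partial:=d/dt$. The kernel of $\partial$ on $F$ is $F^p$. If $\pi\in F$ is a uniformizer at $v$, then $F_v=k_v(\!(\pi)\!)$ for the residue field $k_v$, and $\partial=\partial(\pi)\cdot d/d\pi$ with $\partial(\pi)\ne0$. So $\partial$ extends continuously to $F_v$, and from there uniquely to $F_v^\sep$. For all but finitely many $v$ we have $\partial\CO_v\subset\CO_v$. For a polynomial $P=\sum c_jX^j$ we set $P^\partial:=\sum\partial(c_j)X^j$, while $P'$ denotes the derivative with respect to $X$.

For $x\in\overline F$ we denote by $D$ and $Q$ the separable and the inseparable degree of $F(x)/F$, and by $x_1,\ldots,x_D$ the distinct conjugates of $x$. We call $x$ \emph{inseparable} if $Q>1$. Its Weil height is $h(x)=\frac1D\sum_v\sum_i\log^+|x_i|_v$.

\section{Review of Green functions and energy}\label{SectGreen}

Let $f=a_\delta X^\delta+\ldots+a_0\in F[X]$ have degree $\delta\ge2$, and let $f^N$ be its $N$-th iterate. The \emph{Green function} of $f$ at $v$ is $G_v(z):=\lim_N\delta^{-N}\log^+|f^N(z)|_v$ for $z\in\BC_v$. It satisfies $G_v\circ f=\delta\, G_v$. The \emph{canonical height} $\hh_f(x):=\lim_N\delta^{-N}h(f^N(x))$ decomposes as
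\begin{equation}\label{EqHeight}
D\cdot\hh_f(x)\;=\;\sum_v m_v(x)\,,\qquad\text{where}\qquad m_v(x)\;:=\;\sum_{i=1}^DG_v(x_i)\;\ge\;0\,.
\end{equation}
For a Drinfeld module $\phi$ one has $\hh_\phi=\hh_{\phi_a}$ for every non-constant $a\in A$.

\begin{Definition}
Let $K_v\subset\BC_v$ be the set of points with bounded orbit under $f$. We say that
\begin{enumerate}
\item $f$ has \emph{good reduction} at $v$ if $f\in\CO_v[X]$ and $|a_\delta|_v=1$. In this case $G_v(z)=\log^+|z|_v$.
\item $f$ is \emph{expanding} at $v$ if $\inf_{z\in K_v}|f'(z)|_v>1$.
\end{enumerate}
\end{Definition}

For the rest of this section we fix $v$ and write $G=G_v$. A \emph{disc} is a set $B=B(z,r)=\{y\in\BC_v\colon|y-z|\le r\}$ with $r\ge0$. We regard points as discs of radius $0$. We denote by $d(B,B')$ the radius of the smallest disc containing $B$ and $B'$. For a polynomial $g=c\prod_l(X-z_l)=\sum_jg_j(X-z)^j$ we have
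\begin{equation}\label{EqGauss}
\|g\|_B\;:=\;\sup_{y\in B}|g(y)|\;=\;\max_j|g_j|\,r^j\;=\;|c|\prod_l d(B,z_l)\,,
\end{equation}
and $g(B)$ is the disc with center $g(z)$ and radius $\max_{j\ge1}|g_j|\,r^j$. The value of a real function on a disc will mean its supremum on that disc.

\begin{Lemma}\label{LemmaEnergy}
Let $B_1,\ldots,B_n$ be discs of positive radius and let $w_1,\ldots,w_n$ be real numbers with sum zero. Then
\[
-\sum_{i,j}w_iw_j\log d(B_i,B_j)\;=\;\int_0^\infty\sum_{B\text{\rm\ of radius }s}\Bigl(\sum_{i\colon B_i\subset B}w_i\Bigr)^2\;\frac{ds}{s}\;\ge\;0\,.
\]
We call this number the \emph{energy} of the weighted discs.
\end{Lemma}

\begin{proof}
The sum under the integral equals the sum of $w_iw_j$ over the pairs $(i,j)$ with $d(B_i,B_j)\le s$. It vanishes for $s\ge s_0$, if $s_0$ is large. So the integral equals $\sum_{i,j}w_iw_j\bigl(\log s_0-\log d(B_i,B_j)\bigr)$, and the terms with $\log s_0$ add up to zero.
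\end{proof}

We set $\kappa=\kappa_v:=-\frac{1}{\delta-1}\log|a_\delta|_v$. The product formula gives $\sum_v\kappa_v=0$. Let $b\in\BC_v$ be a point, and choose $R\in|\BC_v^\times|$ so large that $R\ge\max\{1,|b|\}$, that $\gamma:=\log R-\kappa>0$, and that $|f(z)|=|a_\delta||z|^\delta$ for $|z|\ge R$. For such $z$ we have $\log|f(z)|-\kappa=\delta(\log|z|-\kappa)$, and hence $G(z)=\log|z|-\kappa$. In particular $K_v\subset B(0,R)$. By the maximum principle $G\le\gamma$ on $B(0,R)$. Therefore
\begin{equation}\label{EqGN}
G^{(N)}(z)\;:=\;\max\{G(z),\delta^{-N}\gamma\}\;=\;\delta^{-N}\bigl(\log\max\{|f^N(z)-b|,R\}-\kappa\bigr)
\end{equation}
for all $z\in\BC_v$ and $N\ge0$.

\begin{Lemma}\label{LemmaPotential}
Let $n=\delta^N$ and let $z_1,\ldots,z_n$ be the roots of $f^N-b$, counted with multiplicity. There are discs $E_l=B(z_l,\rho_l)$ with $\rho_l>0$, such that for every disc $B$
\[
\frac1n\sum_{l=1}^n\log d(B,E_l)\;=\;G^{(N)}(B)+\kappa\,.
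\]
\end{Lemma}

\begin{proof}
The leading coefficient $c$ of $g:=f^N-b$ satisfies $\log|c|=-(n-1)\kappa$. By \eqref{EqGN} it is therefore enough to achieve
\begin{equation}\label{EqPotential}
|c|\prod_ld(B,E_l)\;=\;\max\{\|g\|_B,R\}\,.
\end{equation}
The function $r\mapsto\|g\|_{B(z_l,r)}$ is continuous and increases strictly from $0$ to $\infty$. We define $\rho_l$ by $\|g\|_{E_l}=R$. Then any two of the $E_l$ are equal or disjoint.

If $B\subset E_j$ for some $j$, then $d(B,E_l)=d(E_j,z_l)$ for all $l$, and both sides of \eqref{EqPotential} are equal to $R$. Otherwise $d(B,E_l)=d(B,z_l)>\rho_l$ for all $l$, and the left side equals $\|g\|_B$. Choose $j$ for which $s:=d(B,z_j)$ is minimal. Then $d(B(z_j,s),z_l)=d(B,z_l)$ for all $l$, and so $\|g\|_B=\|g\|_{B(z_j,s)}>R$. This proves \eqref{EqPotential}.
\end{proof}

\begin{Lemma}\label{LemmaDoubling}
Let $f$ be expanding at $v$ and let $\lambda:=\inf_{z\in K_v}|f'(z)|>1$. There is a constant $\Lambda>1$ such that $G\bigl(B(z,\lambda s)\bigr)\le\Lambda\cdot G\bigl(B(z,s)\bigr)$ for all $z\in K_v$ and $s>0$. The same inequality holds for every $G^{(N)}$.
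\end{Lemma}

\begin{proof}
The Taylor coefficients of $f$ are bounded on $K_v$. So there is a $\rho>0$ such that $f$ maps $B(z,s)$ onto $B(f(z),|f'(z)|s)$ for all $z\in K_v$ and $s\le\lambda\rho$. If $s<\rho$, replacing $(z,s)$ by $(f(z),|f'(z)|s)$ multiplies both sides of the claimed inequality by $\delta$, and it multiplies $s$ by at least $\lambda$. Thus we may assume that $s\ge\rho$.

Choose $N_0$ with $\lambda^{N_0}\rho\ge R$. The disc $f^{N_0}(B(z,s))$ meets $K_v$ and has radius at least $R$, so it contains $B(0,R)$. This implies $G(B(z,s))\ge\delta^{-N_0}\gamma$. On the other hand, Lemma~\ref{LemmaPotential} gives for $N\to\infty$ that $G(B(z,\lambda s))\le G(B(z,s))+\log\lambda$. So we can take $\Lambda:=1+\delta^{N_0}\gamma^{-1}\log\lambda$. The last assertion follows because $G^{(N)}$ is the maximum of $G$ and a positive constant.
\end{proof}

\section{Derivations and iterated preimages}\label{SectDerivation}

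On a fixed finite separable extension of $F_v$ the logarithmic derivatives $\partial g/g$ are bounded. We need a bound which is uniform over the fields generated by iterated preimages.

\begin{Definition}\label{DefBounded}
We say that $f$ has \emph{bounded wild ramification} at $v$ if there are a \emph{base point} $b\in F_v^\sep$ and a constant $C_v\ge1$ with the following property. For every $N\ge0$, every root $z$ of $f^N-b$ lies in $F_v^\sep$, and $|\partial g|\le C_v|g|$ for all $g\in F_v(z)$.
\end{Definition}

\begin{Example}\label{ExTame}
Every finite tamely ramified extension of $F_v$ lies in a field $k'(\!(\pi^{1/e})\!)$ with $k'/k_v$ finite and $p\nmid e$. On this field $\pi\,d/d\pi$ multiplies $\pi^{j/e}$ by $j/e\in\BF_p$, and hence
\begin{equation}\label{EqTame}
|\partial g|\;\le\;|\partial(\pi)/\pi|\cdot|g|\,.
\end{equation}
If $\delta<p$, or if $f=X^\delta+u$ with $p\nmid\delta$, the extension $F_v(z)/F_v(f(z))$ is separable and tamely ramified for every $z$ algebraic over $F_v$. In these cases $f$ has bounded wild ramification at every place, with base point $0$.
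\end{Example}

The torsion points of a Drinfeld module usually generate wildly ramified extensions; see Taguchi~\cite{Taguchi} for a study of their ramification. For them we use the following

\begin{Proposition}\label{PropBounded}
Assume that $|f'(z)|\ge1$ for all $z\in K_v$, and that $f$ has a fixed point $b\in F_v^\sep$. Then $f$ has bounded wild ramification at $v$ with base point $b$. If $f$ is expanding at $v$, the assumptions hold for every fixed point $b$ of $f$.
\end{Proposition}

\begin{proof}
In the expanding case a fixed point lies in $K_v$, so it is a simple root of $f(X)-X$. This proves the last assertion.

Consider the ring homomorphism $\CT\colon F_v\to F_v[\![\epsilon]\!]$ which sends a Laurent series $g(\pi)$ to $g(\pi(1+\epsilon))$. By Hensel's lemma it extends uniquely to a homomorphism $\CT\colon F_v^\sep\to F_v^\sep[\![\epsilon]\!]$ with $\CT g\equiv g\bmod\epsilon$. The coefficient of $\epsilon$ in $\CT g$ is a derivation in $g$ which extends $\pi\,d/d\pi$. So it equals $\pi\,\partial g/\partial\pi$. For $0<\eta<1$ let $\CA$ be the Banach algebra of those series $\sum c_j\epsilon^j\in\BC_v[\![\epsilon]\!]$ for which $|c_j|\eta^j\to0$, with the multiplicative norm $\max_j|c_j|\eta^j$. For $g\in F_v$ all coefficients of $\CT g$ have absolute value at most $|g|$. Therefore $\CT g\in\CA$ and $\|\CT g-g\|\le\eta|g|$.

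Let $R\ge1$ satisfy $K_v\subset B(0,R)$ and put $H:=\max_j|a_j|R^j$. For $z\in K_v$ we write
\[
f(z+U)\;=\;f(z)+f'(z)U+\sum_{j\ge2}f_j(z)U^j\qquad\text{with}\quad|f_j(z)|\le H\,.
\]
We choose $0<\rho\le1$ with $H\rho\le\frac12$, and then $\eta$ with $H\eta\le\rho/2$. Since $b$ is a simple root of its minimal polynomial over $F_v$, the implicit function theorem shows that $\CT b$ has a positive radius of convergence. After decreasing $\eta$, the point $z=b$ therefore satisfies
\begin{equation}\label{EqTaylor}
z\in F_v^\sep\,,\qquad\CT z\in\CA\,,\qquad\|\CT z-z\|\le\rho\,.
\end{equation}

We claim that \eqref{EqTaylor} passes from a point $y\in K_v$ to every $z$ with $f(z)=y$. Indeed $z\in K_v$, so $z$ is a simple root of $f-y$ and lies in $F_v^\sep$. Let $\Delta(X):=\sum_j(\CT a_j-a_j)X^j$. As a polynomial in $U$, the coefficients of $\Delta(z+U)$ lie in $\epsilon\CA$ and have norm at most $H\eta\le\rho/2$. Applying $\CT$ to $f(z)=y$ shows that $U=\CT z-z$ is a solution of
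\[
U\;=\;f'(z)^{-1}\Bigl(\CT y-y-\Delta(z+U)-\sum_{j\ge2}f_j(z)U^j\Bigr)\,,
\]
and this equation has only one solution in $\epsilon\BC_v[\![\epsilon]\!]$. Because $|f'(z)|\ge1$, its right side maps the complete set $\{U\in\epsilon\CA\colon\|U\|\le\rho\}$ to itself with Lipschitz constant at most $\frac12$. So the solution lies in this set, which proves the claim.

By induction \eqref{EqTaylor} holds for all roots $z$ of all $f^N-b$, with the same $\eta$. For such $z$ the homomorphism $\CT$ maps the field $F_v(z)=F_v[z]$ to $\CA$. Let $g\in F_v(z)^\times$. Then $\|\CT g\|\cdot\|\CT(g^{-1})\|=1$, while $\|\CT g\|\ge|g|$ and $\|\CT(g^{-1})\|\ge|g|^{-1}$. Hence $\|\CT g\|=|g|$. The coefficient of $\epsilon$ now gives $|\partial g|\le\eta^{-1}|\partial(\pi)/\pi|\cdot|g|$.
\end{proof}

Inseparability enters the proof through the next two lemmas.

\begin{Lemma}\label{LemmaLogDer}
Let $z\in F_v^\sep$ be such that $|\partial g|\le C_v|g|$ for all $g\in F_v(z)$. Then $\|P^\partial\|_B\le C_v\|P\|_B$ for every $P\in F[X^p]$ and every disc $B$ which contains $z$.
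\end{Lemma}

\begin{proof}
We can write $P=\sum_jg_j(X-z)^{pj}$ with $g_j\in F_v(z)$. The map $P\mapsto P^\partial$ is a derivation of $F_v(z)[X]$, so it annihilates the $p$-th power $(X-z)^p$. Therefore $P^\partial=\sum_j\partial(g_j)(X-z)^{pj}$, and the lemma follows from \eqref{EqGauss}.
\end{proof}

\begin{Lemma}\label{LemmaNonZero}
Let $x\in\overline F$ be inseparable and let $P=\prod_i(X-x_i)^Q\in F[X^p]$ be its monic minimal polynomial. Then $P^\partial(x)\ne0$ and $\sum_v\sum_{i=1}^D\log|P^\partial(x_i)|_v=0$.
\end{Lemma}

\begin{proof}
If $P^\partial$ were zero, $P$ would lie in $F^p[X^p]$ and would be a $p$-th power in $F[X]$. So $P^\partial\ne0$. Since $P$ is monic we have $\deg P^\partial<\deg P$, and hence $P^\partial(x)\ne0$. The norm of $P^\partial(x)$ from $F(x)$ to $F$ equals $\prod_iP^\partial(x_i)^Q$, and we apply the product formula to it.
\end{proof}

\section{The local estimates}\label{SectLocal}

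Let $x$ and $P$ be as in Lemma~\ref{LemmaNonZero}. We abbreviate $m_v=m_v(x)$ and set
\[
\ell_v\;:=\;\frac{1}{QD}\sum_{i=1}^D\log|P^\partial(x_i)|_v\,.
\]

\begin{Proposition}\label{PropLocal}
\begin{enumerate}
\item\label{PropLocal_A}
If $f$ has good reduction at $v$ and $\partial\CO_v\subset\CO_v$, then $\kappa_v=0$ and $\ell_v\le2m_v$.
\item\label{PropLocal_B}
If $f$ has bounded wild ramification at $v$, then $\ell_v\le D\kappa_v+2m_v+Q^{-1}\log C_v$.
\item\label{PropLocal_C}
If $f$ is expanding at $v$, then $m_v>0$ and
\[
\ell_v\;\le\;D\kappa_v+2m_v+Q^{-1}\log C_v-c_1\log(c_2/m_v)\,.
\]
Here $C_v$ comes from Proposition~\ref{PropBounded}, and $c_1,c_2>0$ depend only on $f$ and $v$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\ref{PropLocal_A} Choose $\alpha\in F^\times$ such that $\alpha P\in\CO_v[X]$ is primitive. By Gauss's lemma $-\log|\alpha|=Qm_v$. The polynomial $(\alpha P)^\partial$ lies in $\CO_v[X]$ and has degree at most $QD$. Its value at $x_i$ is $\alpha P^\partial(x_i)$. Thus $\log|P^\partial(x_i)|\le Qm_v+QD\log^+|x_i|$, and we sum over $i$.

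\medskip\noindent
\ref{PropLocal_B} Let $b$ be the base point. We fix $N$, and consider $n=\delta^N$ and the discs $E_1,\ldots,E_n$ from Lemma~\ref{LemmaPotential}. Let
\[
r_i\;:=\;\min_l d(x_i,E_l)\;>\;0\,,\qquad B_i\;:=\;B(x_i,r_i)\,,\qquad m^{(N)}\;:=\;\sum_iG^{(N)}(x_i)\,.
\]
The disc $B_i$ contains one of the $E_l$, and hence a root of $f^N-b$. So Lemma~\ref{LemmaLogDer} and \eqref{EqGauss} imply
\begin{equation}\label{EqAtConjugate}
|P^\partial(x_i)|\;\le\;\|P^\partial\|_{B_i}\;\le\;C_v\|P\|_{B_i}\;\le\;C_v\prod_{j=1}^Dd(B_i,B_j)^Q\,.
\end{equation}
We give each $B_i$ the weight $1$ and each $E_l$ the weight $-D/n$, and we let $\CE\ge0$ be the energy from Lemma~\ref{LemmaEnergy}. By the choice of $r_i$ we have $d(B_i,E_l)=d(x_i,E_l)$ for all $l$. Therefore Lemma~\ref{LemmaPotential} shows that $G^{(N)}(B_i)=G^{(N)}(x_i)$, and that
\begin{align*}
\sum_{i,j}\log d(B_i,B_j)&\;=\;2D\sum_i\bigl(G^{(N)}(x_i)+\kappa_v\bigr)-\frac{D^2}{n}\sum_l\bigl(G^{(N)}(E_l)+\kappa_v\bigr)-\CE\\
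&\;\le\;2D\,m^{(N)}+D^2\kappa_v-\CE\,.
\end{align*}
Together with \eqref{EqAtConjugate} this yields
\begin{equation}\label{EqWithEnergy}
\ell_v\;\le\;D\kappa_v+2m^{(N)}+Q^{-1}\log C_v-\CE/D\,.
\end{equation}
Since $\CE\ge0$ and $m^{(N)}\to m_v$ for $N\to\infty$, assertion \ref{PropLocal_B} follows.

\medskip\noindent
\ref{PropLocal_C} By Proposition~\ref{PropBounded} we can take a fixed point of $f$ as the base point. Then every $B_i$ meets $K_v$. We will bound $\CE$ from below. For a disc $B$ we set
\[
\nu(B)\;:=\;\#\{i\colon B_i\subset B\}\qquad\text{and}\qquad\mu(B)\;:=\;\tfrac1n\,\#\{l\colon E_l\subset B\}\,,
\]
so that
\begin{equation}\label{EqEnergyIntegral}
\CE\;=\;\int_0^\infty\sum_{B\text{ of radius }s}\bigl(\nu(B)-D\mu(B)\bigr)^2\;\frac{ds}{s}\,.
\end{equation}
Let $\lambda$ and $\Lambda$ be as in Lemma~\ref{LemmaDoubling}, and put $\beta:=\log\Lambda/\log\lambda$ and $c_2:=\log\lambda/(2\Lambda^2)$. Consider $B=B(x_i,s)$ with $s\ge r_i$. When we pass from $B$ to $B(x_i,\lambda s)$, no $d(B,E_l)$ decreases, and those with $E_l\subset B$ are multiplied by $\lambda$. So Lemma~\ref{LemmaPotential} gives the first inequality in
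\[
\mu(B)\log\lambda\;\le\;G^{(N)}\bigl(B(x_i,\lambda s)\bigr)\;\le\;\Lambda^2\,(s/r_i)^\beta\,G^{(N)}(x_i)\,.
\]
The second one follows by applying Lemma~\ref{LemmaDoubling} at most $2+\log(s/r_i)/\log\lambda$ times, starting from $B_i$. We conclude that $D\mu(B(x_i,s))\le\frac12$ for all $s$ in the possibly empty interval
\[
I_i\;:=\;\Bigl\{\,s\colon\;1\le (s/r_i)^\beta\le\frac{c_2}{D\,G^{(N)}(x_i)}\,\Bigr\}\,.
\]

Now we use that $\nu(B)$ is an integer. If $\nu(B)\ge1$ and $D\mu(B)\le\frac12$, then $(\nu(B)-D\mu(B))^2\ge\nu(B)/4$. So the sum under the integral in \eqref{EqEnergyIntegral} is at least $\frac14\#\{i\colon s\in I_i\}$. With $c_1:=1/(4\beta)$ we obtain
\[
\CE\;\ge\;c_1\sum_{i=1}^D\log\frac{c_2}{D\,G^{(N)}(x_i)}\;\ge\;c_1D\,\log\frac{c_2}{m^{(N)}}\,,
\]
where the last step is the inequality between the geometric and the arithmetic mean. We insert this into \eqref{EqWithEnergy} and let $N$ tend to infinity. Since $\ell_v$ is finite and independent of $N$, the limit $m_v$ of the $m^{(N)}$ is positive, and \ref{PropLocal_C} follows.
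\end{proof}

\section{The lower bound for the canonical height}\label{SectGlobal}

\begin{Theorem}\label{ThmMain}
Let $f\in F[X]$ have degree at least $2$. Assume that $f$ is expanding at one place $v_0$, and that it has bounded wild ramification at every place where it does not have good reduction. Then there are constants $c_3,c_4>0$ such that every inseparable $x\in\overline F$ of separable degree $D$ satisfies
\[
m_{v_0}(x)\;\ge\;c_3\exp\bigl(-c_4\,D\,\hh_f(x)\bigr)\,.
\]
In particular, there is a constant $c>0$ such that $\hh_f(x)\ge c/D$ for all these $x$.
\end{Theorem}

\begin{proof}
Let $S$ be the finite set which consists of $v_0$, the places of bad reduction, and the places with $\partial\CO_v\not\subset\CO_v$. Let $v\in S$ be a place of good reduction, and choose $C_v\ge1$ with $|\partial g|_v\le C_v$ for all $g\in\CO_v$. Then the proof of Proposition~\ref{PropLocal}\ref{PropLocal_A} gives $\ell_v\le2m_v+Q^{-1}\log C_v$. So the inequality of Proposition~\ref{PropLocal}\ref{PropLocal_B} holds at every $v\in S$.

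We add up these inequalities for $v\in S\smallsetminus\{v_0\}$, the inequality \ref{PropLocal_C} at $v_0$, and the inequalities \ref{PropLocal_A} for $v\notin S$. We have $\sum_v\ell_v=0$ by Lemma~\ref{LemmaNonZero}, and $\sum_v\kappa_v=0$. With $\chi:=\sum_{v\in S}\log C_v\ge0$ and \eqref{EqHeight} we find
\[
c_1\log(c_2/m_{v_0})\;\le\;2D\,\hh_f(x)+\chi/Q\,.
\]
This proves the first assertion with $c_3:=c_2\exp(-\chi/c_1)$ and $c_4:=2/c_1$. Since $D\,\hh_f(x)\ge m_{v_0}$, the second one follows with $c:=\min\{1,c_3\exp(-c_4)\}$.
\end{proof}

\begin{Theorem}\label{ThmDrinfeld}
Let $\phi$ be a Drinfeld $A$-module of generic characteristic over $F$. There is a constant $c>0$ such that every $x\in\overline F$ which is not separable over $F$ satisfies
\[
\hh_\phi(x)\;\ge\;\frac{c}{[F(x):F]_\sep}\,.
\]
\end{Theorem}

\begin{proof}
Fix a non-constant element $a'\in A$. Since $A$ is a finitely generated $\BF_q$-algebra, there is a finite set $S_0$ of places, containing those above $\infty$, outside of which all $\phi_a$ have integral coefficients and $\phi_{a'}$ has good reduction. Comparing leading coefficients in $\phi_a\circ\phi_{a'}=\phi_{a'}\circ\phi_a$ shows that $\phi_a$ has good reduction outside $S_0$ for every non-constant $a\in A$.

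We choose a non-constant $a\in A$ which is congruent to $1$ modulo the finitely many maximal ideals of $A$ lying below places of $S_0$, and we set $f:=\phi_a$. Then $f'=a$ and $f(0)=0$. For all $v\in S_0$ we have $|a|_v\ge1$, so $f$ has bounded wild ramification at $v$ by Proposition~\ref{PropBounded}. At a place above $\infty$ we have $|a|_v>1$, so $f$ is expanding there. Since $\hh_\phi=\hh_f$, we conclude by Theorem~\ref{ThmMain}.
\end{proof}

\begin{Corollary}\label{CorTransfer}
Let $\phi$ and $c$ be as in Theorem~\ref{ThmDrinfeld}.
\begin{enumerate}
\item\label{CorTransfer_A}
Let $\Psi$ be a function with $\hh_\phi(x)\ge\Psi([F(x):F])$ for all separable non-torsion points $x$. Then $\hh_\phi(x)\ge\min\{\Psi(D),c/D\}$ for all non-torsion points $x\in\overline F$ of separable degree $D$.
\item\label{CorTransfer_B}
On the non-torsion points of the perfect closure of $F$ the height $\hh_\phi$ is bounded below by a positive constant.
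\end{enumerate}
\end{Corollary}

\begin{proof}
\ref{CorTransfer_A} is immediate. In \ref{CorTransfer_B} the points outside $F$ have height at least $c$, and $F$ contains only finitely many points of bounded height.
\end{proof}

\begin{Corollary}\label{CorPolynomials}
The conclusions of Theorem~\ref{ThmMain} hold in the following cases.
\begin{enumerate}
\item\label{CorPolynomials_A}
$f=X^\delta+u$, where $\delta\ge2$ is prime to $p$ and $u\in F$ is transcendental over $k$.
\item
$f$ has degree less than $p$ and is expanding at some place.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Example~\ref{ExTame} it only remains to find an expanding place in case \ref{CorPolynomials_A}. Let $v$ be a pole of $u$. If $|z|^\delta\ne|u|$, then $|f(z)|\ge|u|>|u|^{1/\delta}$ and the orbit of $z$ is unbounded. So on $K_v$ we have $|f'(z)|=|u|^{(\delta-1)/\delta}>1$.
\end{proof}

\begin{Example}\label{ExSharp}
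Let $x$ be an inseparable point of separable degree $D$ with $\hh_f(x)>0$, and let $f^N(y_N)=x$. Then $y_N$ is inseparable and $\hh_f(y_N)=\delta^{-N}\hh_f(x)$.

\smallskip\noindent
(a) The separable degree $D_N$ of $y_N$ is at most $\delta^ND$, so the product $D_N\,\hh_f(y_N)$ is bounded above. In the situation of Theorem~\ref{ThmMain} it is also bounded below, and $D_N\to\infty$. So the dependence on $D$ in Theorems~\ref{ThmMain} and \ref{ThmDrinfeld} cannot be improved.

\smallskip\noindent
(b) If $f\in F[X^p]$, then $D_N\le(\delta/p)^ND$, and hence $D_N\,\hh_f(y_N)\to0$. A Drinfeld module of finite characteristic has a non-constant $a$ with $\phi_a\in F[X^p]$. So the conclusion of Theorem~\ref{ThmDrinfeld} fails for it.
\end{Example}

\begin{Remark}\label{RemSeparable}
If $P$ is separable, then $\partial(P(z))=P^\partial(z)+P'(z)\,\partial z$, and Lemma~\ref{LemmaLogDer} fails because of the second term. Some such failure is unavoidable. We never had to assume that $x$ is a non-torsion point, whereas the separable points include the torsion points, which have height zero.
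\end{Remark}

\section{The optimal constant for the Carlitz module}\label{SectCarlitz}

In this section let $A=\BF_q[T]$, $F=\BF_q(T)$ and $\partial=d/dT$. The Carlitz module is given by $f=TX+X^q$, which has good reduction at all finite places. We write $\hh=\hh_f$, and we let $|\,.\,|$ and $G$ refer to the place $\infty$, so that $\log|T|=1$.

Choose $\varpi$ with $\varpi^{q-1}=-T$ and consider the compact group $J:=\varpi\,\BF_q[\![1/T]\!]$. The formula $f(\varpi y)=T\varpi(y-y^q)$ and Hensel's lemma show that $f$ maps $J$ onto itself, with kernel $\varpi\BF_q$. So $f$ preserves the Haar measure $dz$ of total mass $1$ on $J$. For a non-zero rational function $g\in F(X)$ we set
\[
\Mah(g)\;:=\;\int_J\log|g(z)|\,dz\,.
\]
Then $\Mah(g_1g_2)=\Mah(g_1)+\Mah(g_2)$ and $\Mah(g\circ f)=\Mah(g)$.

\begin{Lemma}\label{LemmaMahler}
\begin{enumerate}
\item\label{LemmaMahler_A}
If $g\in A[X]$ has leading coefficient $a\ne0$, then $\Mah(g)\ge\deg a$.
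\item\label{LemmaMahler_B}
If $P\in A[X]$ is a primitive minimal polynomial of $x\in\overline F$, then $\Mah(P)=QD\,\hh(x)$.
\item\label{LemmaMahler_C}
If $P\in F[X^p]$ and $z\in J$, then $|P^\partial(z)|\le|P(z)|/|T|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $U(y):=\int_J\log|y-z|\,dz$ on $\BC_\infty$ differs from $\log^+|y|$ by a bounded amount, because a disc of radius $|\varpi T^{-j}|$ meets $J$ in measure at most $q^{-j}$. From $f(y)-f(z)=\prod_{u\in\varpi\BF_q}(y-z-u)$ we get $U\circ f=q\,U$. Hence $U=G$. So $\Mah(g)$ is the sum of $\deg a$ and of the values of $G$ at the roots of $g$. This proves \ref{LemmaMahler_A}. In the situation of \ref{LemmaMahler_B}, Gauss's lemma shows that the leading coefficient has degree $Q\sum_{v\ne\infty}m_v(x)$, and we conclude by \eqref{EqHeight}. Finally, $F_\infty(\varpi)$ is tamely ramified over $F_\infty$ and $P^\partial(z)=\partial(P(z))$. So \ref{LemmaMahler_C} follows from \eqref{EqTame} with $\pi=1/T$.
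\end{proof}

\begin{Theorem}\label{ThmCarlitz}
If $x\in\overline F$ has inseparable degree $Q>1$ over $F$, then
\[
[F(x):F]_\sep\cdot\hh(x)\;\ge\;\max\Bigl\{\frac1Q\,,\,\frac{Q+1}{qQ}\Bigr\}\;>\;\frac1q\,.
\]
The first inequality is an equality for $x=T^{1/Q}$.
\end{Theorem}

\begin{proof}
Let $P\in A[X]$ be a primitive minimal polynomial of $x$. By Lemma~\ref{LemmaMahler}\ref{LemmaMahler_B} we have to show that $\Mah(P)\ge1$ and $\Mah(P)\ge(Q+1)/q$. Lemma~\ref{LemmaNonZero} implies $P^\partial(x)\ne0$. So Lemma~\ref{LemmaMahler} gives $\Mah(P)\ge\Mah(P^\partial)+1\ge1$.

We prove the second bound by induction on $D$. Write $P=P_0(X^Q)$, where $P_0(Y)$ is a primitive minimal polynomial of the separable element $y:=x^Q$. From $P_0^\partial(y)+P_0'(y)\,\partial y=0$ we see that $\partial y\ne0$. The element $\tilde y:=f(x)^Q=y^q+T^Qy$ satisfies $\partial\tilde y=T^Q\partial y\ne0$. So it is not the $p$-th power of a separable element, and $f(x)$ again has inseparable degree $Q$. Let $\widetilde P_0$ be a primitive minimal polynomial of $\tilde y$, let $\widetilde P:=\widetilde P_0(X^Q)$, and let $w:=[F(y):F(\tilde y)]\le q$. Then $f(x)$ has separable degree $D/w$ and height $q\,\hh(x)$, so that
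\[
\Mah(\widetilde P)\;=\;\frac qw\,\Mah(P)\,.
\]
If $w=q$, we conclude by the induction hypothesis. So let $w<q$, which includes the case $D=1$.

Put $Z:=Y^q+T^QY$, and let $W=\varpi^Q\BF_q$ be the group of roots of this polynomial. The ring $A[Y]$ is free over $A[Z]$ with basis $1,Y,\ldots,Y^{q-1}$, and the trace from $F(Y)$ to $F(Z)$ is $\Tr(g)=\sum_{\omega\in W}g(Y+\omega)$. We have $\Tr(Y^j)=0$ for $0\le j<q-1$ and $\Tr(Y^{q-1})=T^Q$. Therefore
\begin{equation}\label{EqTrace}
\Tr\bigl(A[Y]\bigr)\;=\;T^QA[Z]\,.
\end{equation}
For $0\le j<w$ we consider
\[
H_j\;:=\;\Tr\bigl(Y^jP_0^\partial/P_0\bigr)\qquad\text{and}\qquad L_j\;:=\;\widetilde P_0(Z)\cdot H_j\,.
\]
The function $P_0^\partial/P_0$ has simple poles at the conjugates $y_i$ of $y$, with residues $-\partial y_i$. So as a function of $Y$ the finite poles of $H_j$ are simple, and they are zeros of $\widetilde P_0(Z)$. This shows that $L_j\in F[Y]\cap F(Z)=F[Z]$. Exactly $w$ of the $y_i$ lie in $y+W$, and they satisfy $\partial y_i=\partial y$, because $\partial$ vanishes on $W$. The residue of $H_j$ at $Y=y$ is therefore $-\partial y\cdot\sum_{y_i\in y+W}y_i^j$. By Vandermonde's determinant it is non-zero for some $j\le w-1$. We fix such a $j$, so that $L_j\ne0$.

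The norm $P_1:=\prod_{\omega\in W}P_0(Y+\omega)\in A[Z]$ is primitive, because modulo each prime of $A$ it is the norm of a non-zero element of an integral domain. Moreover $P_1/P_0\in A[Y]$. So by \eqref{EqTrace}
\[
P_1L_j\;=\;\widetilde P_0(Z)\cdot\Tr\bigl(Y^jP_0^\partial\cdot P_1/P_0\bigr)\;\in\;T^QA[Z]\,,
\]
and Gauss's lemma implies $L_j\in T^QA[Z]$.

We now substitute $Y=X^Q$, and hence $Z=f(X)^Q$. Then $\Mah(L_j)\ge Q$ by Lemma~\ref{LemmaMahler}\ref{LemmaMahler_A}, and $\widetilde P_0(Z)$ becomes $\widetilde P\circ f$. For almost all $z\in J$ the value of $H_j$ at $z$ is the sum of the terms $(z+u)^{jQ}P^\partial(z+u)/P(z+u)$ over $u\in\varpi\BF_q$. Since $\log|z+u|\le\frac{1}{q-1}$, Lemma~\ref{LemmaMahler}\ref{LemmaMahler_C} yields
\[
Q\;\le\;\Mah(L_j)\;=\;\Mah(\widetilde P)+\Mah(H_j)\;\le\;\frac qw\,\Mah(P)+\frac{(w-1)Q}{q-1}-1\,.
\]
Because $w(q-w)\ge q-1$ for $1\le w\le q-1$, we obtain
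\[
\Mah(P)\;\ge\;\frac1q\Bigl(w+\frac{w(q-w)}{q-1}\,Q\Bigr)\;\ge\;\frac{Q+1}{q}\,.
\]

Finally let $x=T^{1/Q}$. Then $D=1$ and $\hh(x)=G(x)$. Recall that $G(z)=\log|z|$ whenever $\log|z|>\frac1{q-1}$. If $Q<q$, then $Q<q-1$, because both $Q$ and $q$ are divisible by $p$. In this case $G(x)=1/Q$. If $Q\ge q$, then $\log|f(x)|=1+1/Q$, and $G(x)=\frac1qG(f(x))=\frac{Q+1}{qQ}$. In both cases $G(x)$ is the stated maximum.
\end{proof}

\end{document}
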